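# Tight bounds for conflict-free graph colouring by treewidth and vertex cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Kolay and Pieterse solved conflict-free $q$-colouring of open and of closed neighbourhoods in time $(2q^2)^t n^{O(1)}$ on graphs of treewidth $t$. For $q\ge3$ they ruled out any base below $q$ under the Strong Exponential Time Hypothesis (SETH). We determine the optimal base under SETH for every $q\ge2$: it is $2q^2$ for open neighbourhoods and $2q^2-q$ for closed neighbourhoods. For two colours and closed neighbourhoods, the same authors gave a generalized kernel of size $O(k^{10})$, where $k$ is the size of a vertex cover, and asked for the tight bound. We give a kernel with $O(k^2)$ vertices and edges. We also show that size $O(k^{2-\varepsilon})$ is impossible unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

## 1. Introduction

Let $c\colon V(G)\to[q]$ be a colouring of a graph $G$, not necessarily proper. A colour is *unique* on a set of vertices if it occurs there exactly once. Write $N^*(v)=N(v)$ in the *open case* and $N^*(v)=N[v]$ in the *closed case*. A vertex $v$ is *satisfied* if some colour is unique on $N^*(v)$. The colouring is *valid* if every vertex is satisfied.

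The problems $q$-ONCF-Coloring (open case) and $q$-CNCF-Coloring (closed case) ask whether $G$ has a valid $q$-colouring. Gargano and Rescigno [6] showed that both are NP-complete already for $q=2$.

A *generalized kernel* of size $f(k)$ maps, in polynomial time, an instance with parameter $k$ to an equivalent instance of some fixed problem, using at most $f(k)$ bits. It is a *kernel* if the target is the original problem.

### Previous results

To my knowledge, the best previous bounds are the following ones of Bodlaender, Kolay and Pieterse [3].

- Both problems can be solved in time $(2q^2)^t n^{O(1)}$, given a tree decomposition of width $t$.
- For $q\ge3$, SETH excludes time $(q-\varepsilon)^t n^{O(1)}$. For $q=2$, the Exponential Time Hypothesis excludes time $2^{o(t)}n^{O(1)}$.
- With the size $k$ of a vertex cover as parameter, 2-CNCF-Coloring has a generalized kernel of size $O(k^{10})$. No other case with $q\ge2$ has a polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

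The tight kernel size for 2-CNCF-Coloring is posed as an open problem in [3]. That paper also gives bounds on the number of colours needed, which we do not consider here.

### New results

**Theorem 1.** *Fix $q\ge2$. Let $\beta=2q^2$ in the open case and $\beta=2q^2-q$ in the closed case.*

*(a) Given an $n$-vertex graph with a tree decomposition of width $t$, one can decide in time $\beta^t n^{O(1)}$ whether it has a valid $q$-colouring.*

*(b) Under SETH, there is no $\varepsilon>0$ for which this can be done in time $(\beta-\varepsilon)^t n^{O(1)}$. This holds even if a path decomposition of width $t$ is given.*

**Theorem 2.** *The following hold for 2-CNCF-Coloring.*

*(a) Given a graph $G$ and a vertex cover of size $k$, one can compute in polynomial time an equivalent induced subgraph of $G$ with at most $4k^2+k$ vertices and at most $4k^2+\binom k2$ edges. This is a kernel of $O(k^2\log k)$ bits.*

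*(b) Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, there is no generalized kernel of size $O(n^{2-\varepsilon})$ for any $\varepsilon>0$, where $n=|V(G)|$. In particular, there is none of size $O(k^{2-\varepsilon})$.*

The open case of Theorem 1(a) is the result of [3]. All other parts are new. The table compares the bounds, with lower bounds under the hypotheses above.

| Quantity | Known from [3] | This paper |
|---|---|---|
| Treewidth base, open, $q\ge3$ | between $q$ and $2q^2$ | exactly $2q^2$ |
| Treewidth base, closed, $q\ge3$ | between $q$ and $2q^2$ | exactly $2q^2-q$ |
| Treewidth base, open, $q=2$ | in $(1,8]$ | exactly $8$ |
| Treewidth base, closed, $q=2$ | in $(1,8]$ | exactly $6$ |
| Kernel exponent, closed, $q=2$ | at most $10$ (generalized kernel) | exactly $2$ |

### Results used

We use three published results.

**Fact A** (Björklund, Husfeldt, Kaski and Koivisto [2]). Given $f,g\colon2^U\to\{0,1\}$, the values $\sum_{Z'\subseteq Z}f(Z')g(Z\setminus Z')$ for all $Z\subseteq U$ can be computed in total time $2^{|U|}(|U|+1)^{O(1)}$.

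**Fact B** (Lampis [8]). Assume SETH. For every integer $\beta\ge2$ and every $\varepsilon>0$ there is an $r$ with the following property. Constraint satisfaction instances with $\nu$ variables, domain size $\beta$ and constraints of arity at most $r$ cannot be decided in time $(\beta-\varepsilon)^\nu$ times a polynomial in the input size.

**Fact C** (Jansen and Pieterse [7]). Exact SAT asks for a truth assignment making exactly one literal true in each clause, where clauses are sets of literals of arbitrary size. An instance with $\nu$ variables can be reduced in polynomial time to an equivalent instance on the same variables with at most $\nu+1$ clauses. The problem has no generalized kernel of size $O(\nu^{2-\varepsilon})$ for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

## 2. The algorithm: proof of Theorem 1(a)

In Sections 2–4, we fix $q\ge2$ and one of the two cases. Let $\delta(a,w)=1$ if we are in the closed case and $a=w$. Otherwise let $\delta(a,w)=0$. The set of *states* is
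$$\Sigma=\{(a,w,s)\in[q]\times[q]\times\{0,1\}: s+\delta(a,w)\le1\}.$$
Thus $|\Sigma|=\beta$. In the state of a vertex, $a$ is its colour, $w$ is the colour intended to be unique in its neighbourhood, and $s$ counts its already processed neighbours of colour $w$.

The algorithm refines the dynamic program of [3]. In the closed case, it omits the $q$ states $(a,a,1)$.

Convert the decomposition into a nice tree decomposition of the same width, with empty root and leaf bags. For a node $x$, let $X_x$ be its bag. Let $F_x$ be the set of vertices that occur in bags below $x$ but not in $X_x$. All neighbours of vertices of $F_x$ lie in $F_x\cup X_x$.

Write an element of $\Sigma^{X_x}$ as a triple of functions $(a,w,s)$ on $X_x$. Set $T_x[a,w,s]=1$ if some colouring of $F_x\cup X_x$

- agrees with $a$ on $X_x$,
- satisfies every vertex of $F_x$, and
- gives each $v\in X_x$ exactly $s(v)$ neighbours of colour $w(v)$ in $F_x$.

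Otherwise set $T_x[a,w,s]=0$. The single entry at a leaf is $1$, and the single entry at the root is the answer.

**Introduce node.** Suppose $x$ introduces $v$. Then $v$ has no neighbour in $F_x$. So an entry is $1$ exactly when $s(v)=0$ and its restriction to the child's bag has value $1$.

**Forget node.** Suppose $x$ has child $y$ and forgets $u$. Then $T_x[a,w,s]=1$ exactly when there is an entry $T_y[a',w',s']=1$ such that $a',w'$ extend $a,w$ and
$$s(v)=s'(v)+\mathbf 1[uv\in E(G)\text{ and }a'(u)=w(v)]\qquad\text{for all }v\in X_x,$$
$$s'(u)+\delta(a'(u),w'(u))+|\{v\in N(u)\cap X_x:a(v)=w'(u)\}|=1.$$
The last equation says that $w'(u)$ is unique on $N^*(u)$, so the condition is sufficient.

Conversely, take a colouring witnessing $T_x[a,w,s]=1$. Let $a'(u)$ be the colour of $u$, let $w'(u)$ be a unique colour on $N^*(u)$, and let $s'$ record the counts in $F_y$. Both equations then hold. They also show that $(a',w',s')$ takes its values in $\Sigma$.

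There are at most $\beta$ candidates to check for each entry, since the state of $u$ determines $s'$.

**Join node.** Suppose $x$ has children $y,z$. Then $F_x$ is the disjoint union of $F_y$ and $F_z$, with no edges between them. Fix $a,w$ and put
$$U=\{v\in X_x:\delta(a(v),w(v))=0\}.$$
The permitted functions $s$ are the indicator functions of the sets $Z\subseteq U$. We have $T_x[a,w,Z]=1$ exactly when
$$\sum_{Z'\subseteq Z}T_y[a,w,Z']\,T_z[a,w,Z\setminus Z']>0.$$
By Fact A, these entries can be computed in time $2^{|U|}n^{O(1)}$. The sum of $2^{|U|}$ over all pairs $(a,w)$ is $\beta^{|X_x|}$.

Every node therefore takes time $\beta^{t+1}n^{O(1)}$. ∎

## 3. Gadgets for arbitrary relations

For the lower bound, a single vertex must transmit all $\beta$ states. This requires reading and constraining its colour without disturbing the unique colour in its neighbourhood. We therefore build gadgets in which the colour *seen* by each terminal can be chosen freely. The general strategy of first realizing arbitrary relations is used in other tight treewidth lower bounds, such as [4, 5].

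A *gadget* is a graph with distinct, pairwise nonadjacent *terminals* $x_1,\dots,x_r$. Its other vertices are *inner*. It *realizes* a relation $R\subseteq[q]^r$ if the following two conditions hold.

- **Soundness.** Every colouring $c$ that satisfies all inner vertices has $(c(x_1),\dots,c(x_r))\in R$.
- **Completeness.** For every $(a_1,\dots,a_r)\in R$ and every $(b_1,\dots,b_r)\in[q]^r$, some colouring satisfies all inner vertices, gives each $x_i$ colour $a_i$, and gives every neighbour of $x_i$ colour $b_i$.

We call $b_i$ the *background* of $x_i$. To *attach* a gadget to a graph, identify its terminals with distinct existing vertices. Its inner vertices are new and receive no further edges.

### Helpers and blocks

To give a vertex $v$ a *helper*, add a new neighbour $f$ of $v$. In the closed case, also add a leaf $f'$ adjacent to $f$. These vertices receive no further edges, so their colours matter only to $v$ and to themselves.

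**Lemma 3.** *Suppose $v$ has a helper and some colour $d$ occurs at most once on $N^*(v)\setminus\{f\}$. Then the helper can be coloured so that $v$ and the helper's vertices are satisfied. In particular, this is possible if all neighbours of $v$ other than $f$ have the same colour.*

*Proof.* Give $f$ colour $d$ if $d$ is absent from $N^*(v)\setminus\{f\}$, and another colour otherwise. This satisfies $v$.

In the open case, $N(f)=\{v\}$, so $f$ is satisfied. In the closed case, colour $f'$ differently from $f$. Then $N[f']$ and $N[f]$ are non-monochromatic sets of sizes two and three, so each has a unique colour.

For the last assertion, choose $d$ different from the common colour of the neighbours. ∎

The closed case of the next lemma is a variant of a construction of Abel et al. [1].

**Lemma 4.** *There is a graph $H$ with no valid $q$-colouring.*

*Proof.* In the open case, take a single vertex.

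In the closed case, we construct graphs $H_j$ with no valid $j$-colouring. Let $H_1=K_2$. To form $H_{j+1}$, start with $j+2$ independent vertices. For each pair $u,v$ of them, add two copies of $H_j$ and join all their vertices to both $u$ and $v$.

Suppose $H_{j+1}$ has a valid $(j+1)$-colouring. Two initial vertices $u,v$ have the same colour. Let $d$ be unique on $N[u]$. One of the two copies belonging to $u,v$ avoids $d$, so it uses at most $j$ colours. That copy contains a vertex $h$ whose closed neighbourhood within the copy has no unique colour. Adding the equally coloured vertices $u,v$ creates no unique colour. Hence $h$ is not satisfied, a contradiction. ∎

Fix such an $H$. A *block* on a set $Y$ of two or three vertices is a new copy of $H$ with every vertex joined to every vertex of $Y$. It has the following properties.

- **(B1)** If all vertices of the block are satisfied, then $Y$ is not monochromatic. Indeed, some vertex of the block is not satisfied within $H$, and adding a monochromatic $Y$ to its neighbourhood creates no unique colour.
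- **(B2)** If $d$ is unique on $Y$, then giving the whole block any one colour $b\ne d$ satisfies all its vertices. In particular, if $Y$ consists of two differently coloured vertices, every $b\in[q]$ works.

### Building relations

**Lemma 5.** *The equality relation $\{(a,a):a\in[q]\}$ is realizable.*

*Proof.* Call the terminals $x,y$ and their prescribed backgrounds $b,b'$.

*Case $q\ge3$.* Add vertices $m_1,\dots,m_{q-1}$, each with a helper. Put a block on every pair from $\{x,y,m_1,\dots,m_{q-1}\}$ except $\{x,y\}$. If all inner vertices are satisfied, (B1) shows that the $m_i$ have distinct colours and that both $x$ and $y$ have the remaining colour. This proves soundness.

For completeness, give the $m_i$ the $q-1$ colours different from the terminals' colour. Colour the blocks joined to $x$ with $b$, and all other blocks with $b'$. They are satisfied by (B2). A colour outside $\{b,b'\}$ occurs at most once on $N^*(m_i)$, apart from the helper. So Lemma 3 applies to each $m_i$.

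*Case $q=2$.* Take a path $x,z,m,z',y$ and give $m$ a helper. In the closed case, also attach one leaf to each of $z,z'$.

In the open case, $z$ is satisfied exactly when $c(x)\ne c(m)$. In the closed case, $z$ and its leaf are both satisfied exactly when their two colours differ and $c(x)=c(m)$. The same statements hold for $z'$, with $y$ in place of $x$. In both cases they force $c(x)=c(y)$.

Conversely, let $c(x)=c(y)$. Give $z,z'$ the colours $b,b'$, and colour $m$ and the leaves as these conditions require. Apart from the helper, $N^*(m)$ has at most three vertices. One of the two colours therefore occurs there at most once, and Lemma 3 applies. ∎

Write $\mathrm{NAE}(z_1,\dots,z_\ell)$ for the condition that $z_1,\dots,z_\ell$ are not all equal. An *NAE-formula* is an existentially quantified conjunction of such conditions over $[q]$, each on two or three distinct variables.

**Lemma 6.** *Every relation defined by an NAE-formula is realizable.*

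*Proof.* First consider a single condition $\mathrm{NAE}(x_1,\dots,x_\ell)$ with $\ell\in\{2,3\}$. Add vertices $y_1,\dots,y_\ell$ with helpers. Attach an equality gadget to each pair $x_i,y_i$, and put a block on $Y=\{y_1,\dots,y_\ell\}$. Soundness follows from Lemma 5 and (B1).

For completeness, give $y_i$ the colour of $x_i$. Since $Y$ is non-monochromatic and $|Y|\le3$, some colour $d$ is unique on $Y$. Colour the block with a colour $b\ne d$, which satisfies it by (B2). Colour each equality gadget with the prescribed background at $x_i$ and background $b$ at $y_i$. All neighbours of $y_i$ outside its helper now have colour $b$, so Lemma 3 applies.

For a general formula, make each free variable a terminal. Make each quantified variable an inner vertex with a helper. Attach the gadget just constructed for each condition. Soundness is immediate. For completeness, take a satisfying assignment. Use the prescribed backgrounds at the terminals and background $1$ at every quantified variable. Then apply Lemma 3 to the quantified variables. ∎

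For $R\subseteq[q]^r$ with $r\ge1$, define
$$\widehat R=\{(\pi(1),\dots,\pi(q),\pi(a_1),\dots,\pi(a_r)):(a_1,\dots,a_r)\in R,\ \pi\text{ a permutation of }[q]\}.$$
The first $q$ coordinates serve as a palette that names the colours.

**Lemma 7.** *For every $R\subseteq[q]^r$, the relation $\widehat R$ is realizable.*

*Proof.* By Lemma 6, it suffices to define $\widehat R$ by an NAE-formula with free variables $P_1,\dots,P_q,x_1,\dots,x_r$.

Require the $P_i$ to be pairwise different. NAE conditions are invariant under permutations of the colours, so we may assume that $P_i=i$ for all $i$. We can now restrict a quantified variable to any list of colours, by making it different from the appropriate $P_i$.

For each tuple $(a_1,\dots,a_r)\notin R$, we add conditions that exclude exactly this tuple. Introduce fresh variables $y_1,\dots,y_r\in\{1,2\}$. For each $i$, express the implication
$$x_i=a_i\ \Longrightarrow\ y_i=1\tag{1}$$
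as follows.

- If $a_i=2$, use $\mathrm{NAE}(x_i,y_i,P_2)$.
- If $a_i\ne2$, introduce a fresh $u_i\in\{a_i,2\}$ and use $\mathrm{NAE}(x_i,u_i,P_{a_i})$ and $\mathrm{NAE}(u_i,y_i,P_2)$. If $x_i=a_i$, these force $u_i=2$ and then $y_i=1$. If $x_i\ne a_i$, the choice $u_i=a_i$ satisfies both for either value of $y_i$.

Finally, require $\mathrm{NAE}(P_1,y_1,\dots,y_r)$, which says that some $y_i$ equals $2$. Together with (1), this can be met exactly when $(x_1,\dots,x_r)\ne(a_1,\dots,a_r)$.

It remains to reduce the arity of the last condition. For $\ell\ge4$ and variables with values in $\{1,2\}$, the condition $\mathrm{NAE}(z_1,\dots,z_\ell)$ is equivalent to
$$\exists u,u'\in\{1,2\}:\quad u\ne u',\quad \mathrm{NAE}(z_1,z_2,u),\quad \mathrm{NAE}(u',z_3,\dots,z_\ell).$$
If all $z_i$ are equal, no such $u,u'$ exist. Otherwise $z_i\ne z_j$ for some $i\le2<j$, and we can take $u=z_j$ and $u'=z_i$. Repeating this replacement gives an NAE-formula. ∎

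## 4. The lower bound: proof of Theorem 1(b)

Fix $\varepsilon>0$ and take $r$ from Fact B. Let $\Phi$ be a constraint satisfaction instance with variables $1,\dots,\nu$, domain $\Sigma$, and $m$ constraints of arity at most $r$. We may assume that every variable occurs in a constraint and that every constraint has a nonempty set of distinct variables.

We construct a graph $G$ with a path decomposition of width $\nu+O(1)$, such that $G$ has a valid colouring if and only if $\Phi$ is satisfiable. Constants in this section depend only on $q$ and $r$.

### Construction

List the constraints and repeat the list $\nu+1$ times. Each repetition is a *round*, and each position in the resulting sequence is a *step*. A variable is *active* at a step if it occurs in that step's constraint. Using repetition to absorb monotone changes of state is a technique of Lokshtanov, Marx and Saurabh [9].

For each $w\in[q]$ and $s\in\{0,1\}$, fix a word $p(w,s)\in[q]^{2q-1}$ in which $w$ occurs exactly $s$ times and every other colour occurs at least twice. Such a word exists because $q\ge2$.

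Create the following vertices.

1. **Palette.** Add $P_1,\dots,P_q$, each with a helper.
2. **Carriers.** If variable $i$ is active at steps $j_1<\dots<j_d$, add vertices $v_{i,0},\dots,v_{i,d}$. At step $j_h$, its *old carrier* is $v_{i,h-1}$ and its *new carrier* is $v_{i,h}$. Give helpers to $v_{i,0}$ and $v_{i,d}$ only.
3. **Ports.** For each variable $i$ active at step $j$, add ordered sets $Q^-_{i,j}$ and $Q^+_{i,j}$ of $2q-1$ vertices each. Join $Q^-_{i,j}$ to the old carrier and $Q^+_{i,j}$ to the new carrier. Give every port a helper.

A colouring *encodes* the state $(a,w,s)\in\Sigma$ for variable $i$ at step $j$ if

- the old and the new carrier both have colour $a$,
- $Q^+_{i,j}$ is coloured by $p(w,s)$, and
- $Q^-_{i,j}$ is coloured by $p(w,\,1-s-\delta(a,w))$.

The last word is defined because $s+\delta(a,w)\le1$.

Let $R_j$ consist of those colourings of the old carriers, new carriers and ports of step $j$ that encode a satisfying assignment of that step's constraint. Attach a gadget realizing $\widehat{R_j}$ to the palette and these vertices. Doing this for every step completes $G$.

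The arity of $R_j$ is at most $4qr$. Hence the gadgets come from a fixed finite collection. So $G$ has $O(m\nu)$ vertices and can be built in polynomial time.

### Pathwidth

For each step $j$, form a bag containing

- the palette and its helpers;
- the old carriers, new carriers and ports of step $j$, with any helpers they have;
- the inner vertices of the gadget of step $j$; and
- for each inactive variable $i$, the carrier $v_{i,h}$, where $h$ is the number of earlier steps at which $i$ was active.

Every vertex and every edge lies in a bag. The palette and its helpers lie in all bags. Each carrier lies in an interval of bags, and every other vertex lies in exactly one bag. This is therefore a path decomposition, and its width is $\nu+O(1)$.

### If $\Phi$ is satisfiable, then $G$ has a valid colouring

Take a satisfying assignment, and let $(a_i,w_i,s_i)$ be the value of variable $i$. Colour the palette by $c(P_h)=h$, and encode the assignment at every step.

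By completeness, we can satisfy the inner vertices of every gadget using the following backgrounds:

- colour $1$ at each palette vertex;
- the port's own colour at each port;
- a colour different from $w_i$ at each carrier of variable $i$.

Lemma 3 applies to the palette vertices. It also applies to each port: apart from the helper, a colour different from the port's own can occur in its neighbourhood only on its carrier.

Now consider a carrier $v$ of variable $i$, and put $\delta_i=\delta(a_i,w_i)$. No inner gadget vertex adjacent to $v$ has colour $w_i$. If $v$ is neither the first nor the last carrier of $i$, it is joined to one set $Q^+$ and one set $Q^-$. The number of occurrences of $w_i$ on $N^*(v)$ is then
$$s_i+(1-s_i-\delta_i)+\delta_i=1,$$
so $v$ is satisfied. For the first and last carrier, one of these two port sets is missing. The count outside the helper is then at most $1$, and Lemma 3 applies.

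Thus $G$ has a valid colouring.

### If $G$ has a valid colouring, then $\Phi$ is satisfiable

By soundness of the gadgets, the palette vertices have distinct colours. Rename the colours so that $c(P_h)=h$. By soundness again, the colouring encodes a satisfying assignment of the constraint at every step.

Let $j<j'$ be consecutive steps at which variable $i$ is active. Suppose its encoded states are $(a,w,s)$ at step $j$ and $(a',w',s')$ at step $j'$. Let $v$ be the carrier that is new at $j$ and old at $j'$. Then $a=c(v)=a'$.

Some colour is unique on $N^*(v)$. Every colour other than $w$ occurs at least twice on $Q^+_{i,j}$, and every colour other than $w'$ occurs at least twice on $Q^-_{i,j'}$. Hence the unique colour is $w=w'$. Count its occurrences on these two sets and, in the closed case, on $v$. This gives
$$1\ \ge\ s+\bigl(1-s'-\delta(a,w)\bigr)+\delta(a,w)\ =\ 1+s-s'.$$
Therefore $s\le s'$.

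It follows that the state of each variable changes at most once over the whole sequence. There are $\nu$ variables and $\nu+1$ rounds, so in some round every variable has the same state at all its active steps. Every constraint occurs in that round, so these states satisfy $\Phi$.

An algorithm with running time $(\beta-\varepsilon)^t n^{O(1)}$ would thus decide $\Phi$ in time $(\beta-\varepsilon)^{\nu+O(1)}(m\nu)^{O(1)}$. Under SETH, this contradicts Fact B. ∎

## 5. The quadratic kernel: proof of Theorem 2(a)

From now on we work in the closed case with colours $0$ and $1$. We use two immediate observations about a two-coloured set $Y$.

- **(O1)** If $Y$ contains two vertices of colour $0$, then it has a unique colour if and only if it contains exactly one vertex of colour $1$.
- **(O2)** If $x,y\in Y$ have different colours, then $Y$ has a unique colour if and only if $Y\setminus\{x,y\}$ is monochromatic. The empty set counts as monochromatic.

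Let $S$ be a vertex cover of size $k$, and put $I=V(G)\setminus S$. For $x\in I$, let $\chi_x\in\mathbb Q^S$ be the incidence vector of $N(x)$.

As in [3], we use the idea of Jansen and Pieterse [7] of discarding linearly dependent constraints. The new point is to work inside the neighbourhood of one vertex $z\in S$. In a valid colouring, all but at most one of its neighbours have the same colour. By (O1) and (O2), their conditions then become linear. The next lemma shows that redundancy at this *single* vertex $z$ is enough to delete a vertex from the graph.

**Lemma 8.** *Let $z\in S$ and $v\in N(z)\cap I$. Let $B_0,B_1,B_2,B_3$ be subsets of $(N(z)\cap I)\setminus\{v\}$, with $B_1,B_2,B_3$ pairwise disjoint. Suppose that:*

1. *for each $i\in\{1,2,3\}$, the vector $\chi_v$ lies in the span of $\{\chi_x:x\in B_i\}$;*
2. *every 2-colouring of $S$ that makes each set $N(x)\setminus\{z\}$ with $x\in B_0$ monochromatic also makes $N(v)\setminus\{z\}$ monochromatic.*

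*Then every valid 2-colouring of $G$ restricts to a valid colouring of $G-v$, and every valid 2-colouring of $G-v$ extends to a valid 2-colouring of $G$.*

*Proof.* Let $K$ be either $G$ or $G-v$, and let $c$ be a valid 2-colouring of $K$.

Consider $u\in N_G(v)$. The $u$-coordinate of $\chi_v$ is nonzero. By condition 1, the vertex $u$ therefore has a neighbour in each of $B_1,B_2,B_3$. These are three distinct vertices lying in both $N_K[u]$ and $N_K[z]$.

Since $u$ is satisfied, all vertices of $N_K[u]$ except exactly one have the same colour. Call it the majority colour of $u$. The same applies to $z$. Each of the two majority colours occurs on at least two of the three common vertices, so the two are equal. After exchanging the colour names if necessary, the majority colour of $z$ is $0$. We obtain:

> $(*)$ For every $u\in N_G(v)$, exactly one vertex of $N_K[u]$ has colour $1$.

We now prove two assertions:

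- **(i)** if $v$ has colour $0$ and $S$ is coloured by $c$, then $N_G[v]$ has a unique colour;
- **(ii)** if $K=G$, then $c(v)=0$.

*Case $c(z)=1$.* By $(*)$, all neighbours of $z$ in $K$ have colour $0$. This gives (ii). Each $x\in B_0$ is satisfied and has a different colour from $z$. By (O2), the set $N(x)\setminus\{z\}$ is monochromatic. By condition 2, so is $N_G(v)\setminus\{z\}$. Applying (O2) to $N_G[v]$ gives (i).

*Case $c(z)=0$.* By $(*)$, at least one of $B_1,B_2,B_3$, say $B_i$, is coloured entirely with $0$. For each $x\in B_i$, both $x$ and $z$ have colour $0$. By (O1), exactly one vertex of $N(x)$ has colour $1$. Hence the linear functional
$$\lambda(y)=\sum_{u\in S}c(u)\,y_u-y_z\qquad(y\in\mathbb Q^S)$$
vanishes on $\chi_x$ for all $x\in B_i$. By condition 1, it also vanishes on $\chi_v$. So exactly one vertex $u\in N_G(v)$ has colour $1$, which gives (i). By $(*)$, this vertex $u$ is the only vertex of colour $1$ in $N_K[u]$. If $K=G$, then $v$ is another vertex of $N_K[u]$, so $c(v)=0$. This gives (ii).

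Only the neighbourhoods of $v$ and of the vertices in $N_G(v)$ are affected by adding or deleting $v$. If $K=G$, then (ii) shows that deleting $v$ preserves $(*)$, so the restriction is valid. If $K=G-v$, give $v$ colour $0$. This preserves $(*)$, and it satisfies $v$ by (i). ∎

**The kernelization.** Suppose some $z\in S$ has more than $4k$ neighbours in $I$. Put $D=N(z)\cap I$.

Using Gaussian elimination, successively choose
$$B_1\subseteq D,\qquad B_2\subseteq D\setminus B_1,\qquad B_3\subseteq D\setminus(B_1\cup B_2).$$
Each $B_i$ is chosen so that its incidence vectors form a basis for the span of the incidence vectors of the set it is taken from. Thus $|B_i|\le k$.

To choose $B_0$, start with the partition of $S\setminus\{z\}$ into singletons and scan the vertices $x\in D$. Whenever $N(x)\setminus\{z\}$ meets at least two parts, put $x$ into $B_0$ and merge all the parts it meets. The number of parts drops each time, so $|B_0|\le k$.

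At the end, each nonempty set $N(x)\setminus\{z\}$ with $x\in D$ lies within one part. By induction over the merges, a colouring that makes these sets monochromatic for all $x\in B_0$ is constant on each part.

Since $|D|>4k$, there is a vertex $v\in D\setminus(B_0\cup B_1\cup B_2\cup B_3)$. It meets both conditions of Lemma 8, so we delete it.

Repeat this, recomputing the sets each time, until every vertex of $S$ has at most $4k$ neighbours in $I$. Then delete the isolated vertices of $I$, which are always satisfied in the closed case. The procedure takes polynomial time and preserves the answer.

At most $4k^2$ edges remain between $S$ and $I$. Hence at most $4k^2$ vertices remain in $I$. There are at most $\binom k2$ edges inside $S$. This gives the stated bounds, and an edge list uses $O(k^2\log k)$ bits. ∎

If no vertex cover is supplied, the endpoints of a maximal matching give one of at most twice the minimum size, so the kernel remains quadratic. The reduction also preserves exactly which colourings of $S$ extend to valid colourings. It therefore includes the $O(k^2\log k)$ kernel obtained in [3] for the version in which the whole vertex cover is precoloured.

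## 6. Optimality of the kernel: proof of Theorem 2(b)

Take an Exact SAT instance with $\nu$ variables. By Fact C, we may assume that it has at most $\nu+1$ clauses. Let $L$ be the set of its $2\nu$ literals. Let $\mathcal C$ consist of the clauses and of the pairs $\{x,\neg x\}$ for all variables $x$. The instance is satisfiable exactly when some subset of $L$ meets every member of $\mathcal C$ in exactly one element.

Construct a graph $G$ as follows.

- Take a triangle $z,z',z''$ and attach one leaf to each of its vertices.
- Add a vertex for each literal in $L$, and give it a helper.
- For each $C\in\mathcal C$, add a vertex $u_C$ adjacent to $z$ and to the literals in $C$.

This graph has at most $6+6\nu+(2\nu+1)=8\nu+7$ vertices.

Suppose $c$ is a valid 2-colouring of $G$. Each leaf has a different colour from its neighbour. Applying (O2) to $N[z']$ gives $c(z)=c(z'')$. Applying it to $N[z]$ gives $c(u_C)=c(z'')$ for every $C$. Name this common colour $0$. By (O1) applied to $N[u_C]$, exactly one literal in each $C$ has colour $1$. So the Exact SAT instance is satisfiable.

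Conversely, take a satisfying assignment. Colour the true literals with $1$ and the false literals with $0$. Colour the triangle and all vertices $u_C$ with $0$, and the three leaves of the triangle with $1$. This satisfies the triangle, its leaves and every $u_C$. All neighbours of a literal outside its helper have colour $0$, so Lemma 3 completes a valid colouring.

A generalized kernel of size $O(n^{2-\varepsilon})$ for 2-CNCF-Coloring would therefore give one of size $O(\nu^{2-\varepsilon})$ for Exact SAT. By Fact C, this implies $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Since $V(G)$ is itself a vertex cover, the bound in terms of $k$ follows. ∎
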